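\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calu}{\mathcal{U}}

\begin{document}

\title{On the min-entropy bound for Differential Privacy:
a proof from a single column}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Differential privacy limits how much the probability of an answer may change
when the input is replaced by an adjacent one. Quantitative information flow
asks how likely an observer of that answer is to guess the input.

Alvim, Andr\'es, Chatzikokolakis and Palamidessi connected the two by a tight
lower bound on the a posteriori min entropy of a differentially private channel
whose input graph is distance-regular or VT$^+$. Their proof transforms the
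channel into a symmetric one. A later and shorter approach passes to a square
channel and adds up weighted privacy constraints over all its entries.

In this paper we obtain the full theorem from one column of the original
matrix. Under a uniform prior, an input can be likely a posteriori only if the
inputs near it are likely too, and the total probability is $1$. This bounds
the success of the attacker after every single observation, and the theorem is
the average of these bounds.
\end{abstract}

\section{Introduction}

A statistical database is meant to reveal facts about a population while hiding
the records of its members. The usual way to reconcile these aims is to answer
queries at random. A randomized answer satisfies \emph{$\epsilon$-differential
privacy} ($\epsilon$-d.p.)~\cite{Dwork} if altering one record alters the
probability of any outcome by a factor of at most $e^\epsilon$.

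To see what this means for an attacker, suppose that a secret takes one of six
equally likely values, all adjacent to each other, and that $e^\epsilon=2$.
Suppose that, having seen the answer, the attacker assigns probability $q$ to
one value. Then each of the other five must receive at least $q/2$. So
$q+5q/2\le 1$, that is, $q\le 2/7$, whatever the mechanism and the answer.

In \emph{quantitative information flow} (QIF) the mechanism is viewed as a
channel from an input $A$ to an output $B$, and the expected success of the best
guess is written $2^{-H_\infty(A|B)}$. The main theorem of Alvim, Andr\'es,
Chatzikokolakis and Palamidessi~\cite[Theorem~1]{AACP} says that, if $A$ is
uniform and the adjacency graph is distance-regular or VT$^+$, then
$\epsilon$-d.p.\ implies
\[
H_\infty(A|B)\ \ge\ \log_2\sum_k n_k\,e^{-\epsilon k},
\]
where $n_k$ counts the vertices at distance $k$ from a given one. Its proof
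merges the columns of the channel matrix and then equalizes the diagonal, with a
separate construction for each class of graphs. The shortest proof that we know
of in the literature is the specialization to the uniform prior of a result of
ElSalamouny, Chatzikokolakis and Palamidessi~\cite{ECP13,ECP14}. It dispenses
with the second step, but it still bounds the diagonal of an auxiliary channel,
by combining constraints from all its columns. This suggests two questions:
\begin{enumerate}
\item Can the theorem be proved without an auxiliary channel, and without
relating different columns to each other?
\item Does the bound hold after each observation, or only on average?
\end{enumerate}
We show that the reasoning used for the six values settles both. In detail:
\begin{itemize}
\item We bound every a posteriori probability, on any graph, by a one-line
summation (Lemma~\ref{lem:column}).
\item We deduce the theorem and its tightness for both classes at once. Symmetry
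is needed only to know that $n_k$ is the same for all vertices.
\item We read off which channels attain the bound, and we recover the results
of~\cite{AACP} on leakage and utility.
\end{itemize}
The proof of the bound consists of Proposition~\ref{prop:spheres},
Lemma~\ref{lem:column} and an average, and it relies on no cited result. Bounding
a posterior through Bayes' rule is a familiar device~\cite{LC,WYZ,LP}. Our
contribution is the observation that it suffices for this theorem.
Section~\ref{sec:related} gives the credits and a step-by-step comparison.

As in~\cite{AACP}, all sets are finite and $\epsilon>0$.

\section{Preliminaries}

\subsection{Adjacency and Differential privacy}

Let $(\cala,\sim)$ be an undirected graph with $n$ vertices. We write $d(i,h)$
for the length of a shortest path from $i$ to $h$. If there is no such path we
set $d(i,h)=\infty$ and $e^{-\epsilon d(i,h)}=0$.

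A \emph{channel} from $\cala$ to a set $\calb$ is a nonnegative matrix $M$ whose
rows sum to $1$. The entry $M_{i,j}$ is the probability of the output $j$ on the
input $i$.

\begin{definition}
The channel $M$ satisfies $\epsilon$-d.p.\ if $M_{i,j}\le e^\epsilon M_{h,j}$
for all $j\in\calb$ and all $i,h\in\cala$ with $i\sim h$.
\end{definition}

The basic example is the \emph{database domain} $\calx=V^u$. Here $u$ is the
number of individuals, and $V$ is a set of $v$ possible values, one of which may
stand for absence. Two databases are adjacent when they differ in exactly one
coordinate.

\subsection{Min entropy and leakage}

Let $A$ and $B$ be the input and the output of $M$. Throughout, $i$ and $h$ denote
inputs and $j$ denotes an output. The distribution $p(i)$ of $A$ is the
\emph{prior}. For an output with $p(j)>0$, the \emph{posterior} is
$p(i|j)=p(i)M_{i,j}/p(j)$. Following Smith~\cite{Smith}, the a priori and a
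posteriori min entropies are defined by
\[
2^{-H_\infty(A)}=\max_i p(i),\qquad
2^{-H_\infty(A|B)}=\sum_{j:\,p(j)>0}p(j)\,\max_i p(i|j).
\]
These are the chances of guessing $A$ in one try before and after seeing $B$.
The \emph{leakage} is $I_\infty(A;B)=H_\infty(A)-H_\infty(A|B)$.

\section{Graph symmetries}

We recall the two classes of graphs in the theorem, and then the one property of
them that we need.

\begin{definition}
A graph is \emph{distance-regular} if there are integers $b_k,c_k$ such that,
whenever $d(r,w)=k<\infty$, the vertex $w$ has exactly $b_k$ neighbors at
distance $k+1$ from $r$, and exactly $c_k$ neighbors at distance $k-1$ from $r$.
\end{definition}

\begin{definition}[\cite{AACP}]
A graph with $n$ vertices is \emph{VT$^+$} if it has automorphisms
$\sigma_0,\dots,\sigma_{n-1}$ such that, for each vertex $r$, the images
$\sigma_0(r),\dots,\sigma_{n-1}(r)$ are all the vertices.
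\end{definition}

Let $n_k(r)$ be the number of vertices at distance $k$ from $r$, and put
\[
S(r)\ =\ \sum_{h\in\cala}e^{-\epsilon d(r,h)}\ =\ \sum_{k\ge0} n_k(r)\,e^{-\epsilon k}.
\]
The next fact is standard, and we prove it for completeness.

\begin{proposition}\label{prop:spheres}
In a distance-regular or VT$^+$ graph the numbers $n_k(r)$, and hence $S(r)$, do
not depend on $r$.
\end{proposition}

\begin{proof}
In a VT$^+$ graph any vertex is sent to any other by an automorphism, and
automorphisms preserve distances.

In a distance-regular graph, counting the edges between the vertices at distance
$k$ and those at distance $k+1$ from $r$ gives $c_{k+1}\,n_{k+1}(r)=b_k\,n_k(r)$.
If some pair of vertices is at distance $k+1$, then $c_{k+1}\ge1$. Otherwise
$n_{k+1}(r)=0$ for every $r$. The claim follows by induction from $n_0(r)=1$.
\qed
\end{proof}

\section{Deriving the bound from a single column}

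In this section the prior is uniform. The idea is that a posterior is then just a
rescaled column of $M$, so it cannot decay faster than the column does as we move
away from a vertex. The following lemma holds on every graph.

\begin{lemma}\label{lem:column}
Assume that $M$ satisfies $\epsilon$-d.p.\ and that $A$ is uniform. Then
$p(i|j)\le 1/S(i)$ for every input $i$ and every output $j$ with $p(j)>0$.
\end{lemma}

\begin{proof}
We have $p(h|j)=M_{h,j}/(n\,p(j))$, and the denominator does not depend on $h$.
So each step along an edge decreases $p(\cdot|j)$ by a factor of at most
$e^\epsilon$. Following a shortest path from $i$ to $h$ we get
$p(h|j)\ge e^{-\epsilon d(i,h)}p(i|j)$, which is trivially true also when there is
no path. Therefore
\begin{equation}\label{eq:key}
1\ =\ \sum_h p(h|j)\ \ge\ \sum_h e^{-\epsilon d(i,h)}\,p(i|j)\ =\ S(i)\,p(i|j).
\end{equation}
\qed
\end{proof}

Averaging over the outputs yields the theorem of Alvim et al.

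\begin{theorem}[{\cite[Theorem~1]{AACP}}]\label{thm:main}
Assume that $(\cala,\sim)$ is distance-regular or VT$^+$, that $M$ satisfies
$\epsilon$-d.p., and that $A$ is uniform. Let $r$ be any vertex, and let $n_k$ be
the number of vertices at distance $k$ from $r$. Then
\begin{equation}\label{eq:main}
H_\infty(A|B)\ \ge\ -\log_2\frac{1}{\displaystyle\sum_k \frac{n_k}{e^{\epsilon k}}}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $S=\sum_k n_ke^{-\epsilon k}$. By Proposition~\ref{prop:spheres}, $S(i)=S$ for
all $i$. By Lemma~\ref{lem:column}, $2^{-H_\infty(A|B)}$ is an average of numbers
$\max_i p(i|j)\le 1/S$, so it is at most $1/S$.
\qed
\end{proof}

The assumption $|\cala|\le|\calb|$ of~\cite{AACP} was not used. Moreover, the
proof applies to any graph on which $S(r)$ is constant, for instance to every
vertex-transitive graph. It also shows when the bound is reached.

\begin{proposition}\label{prop:tight}
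Under the assumptions of Theorem~\ref{thm:main}, equality holds
in~(\ref{eq:main}) if and only if each nonzero column of $M$ is proportional to
$(e^{-\epsilon d(i,h)})_{h\in\cala}$ for some vertex $i$. The bound is tight,
being attained by the $\epsilon$-d.p.\ channel
\begin{equation}\label{eq:opt}
M^*_{h,j}=\frac{e^{-\epsilon d(h,j)}}{S}\qquad(h,j\in\cala),
\qquad\text{where } S=\sum_k n_ke^{-\epsilon k}.
\end{equation}
\end{proposition}

\begin{proof}
The average equals $1/S$ if and only if, for each $j$ with $p(j)>0$, some $i$
gives equality in~(\ref{eq:key}). This happens exactly when
$p(h|j)=e^{-\epsilon d(i,h)}p(i|j)$ for all $h$, which is the stated condition on
column $j$.

The columns of $M^*$ have this form, and row $h$ sums to $S(h)/S=1$. Finally,
$i\sim h$ implies $d(h,j)\le d(i,j)+1$, so that $M^*_{i,j}\le e^\epsilon M^*_{h,j}$.
\qed
\end{proof}

\begin{remark}
Lemma~\ref{lem:column} is sharp at every vertex $i$ of every graph. Take the
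channel with two outputs given by $M_{h,0}=(1-e^{-\epsilon})\,e^{-\epsilon d(i,h)}$
and $M_{h,1}=1-M_{h,0}$. The first column satisfies the privacy constraints by
the triangle inequality, and the second because its entries lie in
$[e^{-\epsilon},1]$. For this channel $p(i|0)=1/S(i)$.
\end{remark}

\section{Application to leakage}

Let $\calk$ be a randomized query, seen as a channel with input $X$ in
$\calx=V^u$ and output $Z$. If we identify $V$ with $\mathbb{Z}_v$, the $v^u$
translations show that $\calx$ is VT$^+$. The distance between two databases is
the number of coordinates in which they differ. Hence the sum defining $S$
factors over the coordinates, and $S=(1+(v-1)e^{-\epsilon})^u$.

\begin{theorem}[\cite{AACDP11,AACP}]\label{thm:leak}
If $\calk$ satisfies $\epsilon$-d.p., then for every prior
\[
I_\infty(X;Z)\ \le\ u\log_2\frac{v\,e^\epsilon}{v-1+e^\epsilon}\,.
\]
Equality holds for the uniform prior and the channel~(\ref{eq:opt}).
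\end{theorem}

\begin{proof}
For the uniform prior $H_\infty(X)=u\log_2 v$, and we apply
Theorem~\ref{thm:main} and Proposition~\ref{prop:tight}. No other prior leaks
more~\cite{BCP}. Indeed
\[
2^{I_\infty(X;Z)}=\frac{\sum_z\max_x p(x)\,\calk_{x,z}}{\max_x p(x)}
\ \le\ \sum_z\max_x\calk_{x,z},
\]
with equality when $p$ is uniform.
\qed
\end{proof}

Now fix the values of all the individuals but one. The corresponding $v$ rows of
$\calk$ form an $\epsilon$-d.p.\ channel on $V$, so the case $u=1$ applies. The
leakage about that individual is thus at most
$\log_2\bigl(v e^\epsilon/(v-1+e^\epsilon)\bigr)$, which is the individual bound
of~\cite{AACP}.

\section{Application to utility}

Let $f$ be a query from $\calx$ onto a set $\caly$ of true answers. Call two
distinct answers adjacent if they are the images of adjacent databases. An
\emph{oblivious} mechanism computes $Y=f(X)$ and feeds it to a channel $\calh$
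with output $Z$. It satisfies $\epsilon$-d.p.\ on $\calx$ exactly when $\calh$
does on $\caly$. With the binary gain function, the \emph{utility} $\calu(Y,Z)$ is
the probability that the user's best guess for $Y$ is correct, namely
$2^{-H_\infty(Y|Z)}$. Theorem~\ref{thm:main} and Proposition~\ref{prop:tight},
applied to $\calh$, therefore give the following.

\begin{theorem}[\cite{AACP}]
Assume that $(\caly,\sim)$ is distance-regular or VT$^+$, with $n_k$ answers at
distance $k$ from any given one, and that $Y$ is uniform. If $\calh$ satisfies
$\epsilon$-d.p., then
\[
\calu(Y,Z)\ \le\ \frac{1}{\sum_k n_k\,e^{-\epsilon k}}\,,
\]
and the channel~(\ref{eq:opt}) on $\caly$ achieves this value.
\end{theorem}

\begin{example}
In the election example of~\cite{AACP} the answers are six mutually adjacent
cities, and $e^\epsilon=2$. Then $S=7/2$, and the best utility is $2/7$. By
Lemma~\ref{lem:column}, no reported answer, however rare, lets a user with a
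uniform prior name the right city with confidence above $2/7$.
\end{example}

\section{Related work}\label{sec:related}

Theorem~\ref{thm:main}, the channel~(\ref{eq:opt}) and the applications are due
to Alvim et al.~\cite{AACP}, building on~\cite{AACDP11}; see also the journal
paper~\cite{AACDP15}. Their proof rests on three lemmas, treated in detail
in~\cite{Alvim}. One moves the column maxima to the diagonal. The other two make
the diagonal constant, for distance-regular and for VT$^+$ graphs respectively.
Each must be shown to preserve both privacy and min entropy. Our proof uses none
of them. Edwards et al.~\cite{ERZZ} later extended symmetrization to arbitrary
graphs, obtaining a bound in terms of the diameters of the components.

ElSalamouny, Chatzikokolakis and Palamidessi~\cite{ECP13,ECP14} bound the utility
for the \emph{regular} priors, which are the nonnegative combinations of the
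vectors $(e^{-\epsilon d(i,h)})_h$. When $S(r)$ is constant the uniform prior is
regular, so their result contains Theorem~\ref{thm:main}. This is the closest
earlier work. For comparison we give our own rendering of their approach in the
uniform case, with the weights of the combination already eliminated:
\begin{enumerate}
\item Choose an optimal guessing function $g:\calb\to\cala$, and form the square
matrix $N_{h,i}=\sum_{j:\,g(j)=i}M_{h,j}$.
\item Check that $N$ is a channel, that it satisfies $\epsilon$-d.p., and that
$2^{-H_\infty(A|B)}=\frac1n\sum_iN_{i,i}$.
\item Follow shortest paths to get $N_{h,i}\ge e^{-\epsilon d(i,h)}N_{i,i}$.
\item Add these $n^2$ inequalities. Evaluate the left side by rows and the right
side by columns, to get $n\ge S\sum_iN_{i,i}$.
\end{enumerate}
This is already short, and our proof shares with it
Proposition~\ref{prop:spheres} and the path inequality of step~3. What we remove
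is steps 1 and~2, together with the double counting in step~4, which becomes the
single sum~(\ref{eq:key}). The reason is that we normalize by a posterior, not by
the rows of a channel, so the columns never interact. For the same reason we
obtain a bound for each output, whereas the four steps bound the average. On the
other hand, \cite{ECP13,ECP14} also give bounds for non-uniform regular priors,
which we do not address.

Step~4 is akin to the packing arguments of Hardt and Talwar~\cite{HT}, and it can
be read as weak duality for a linear program. Ald\`a and Simon~\cite{AS} use
linear programming to prove that the exponential mechanism, of
which~(\ref{eq:opt}) is an instance, minimizes the average error under regularity
conditions on the graph.

The ingredients of Lemma~\ref{lem:column} have appeared in other settings. Lee
and Clifton~\cite{LC} bound the posterior of an attacker with a uniform prior by
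Bayes' rule, using one worst-case ratio for all the alternatives. This is
essentially the computation in our introduction. Laud and Pankova~\cite{LP} use
Bayes' rule to bound the guessing advantage under a metric. Wang, Ying and
Zhang~\cite{WYZ} note that under a uniform prior the privacy constraints pass to
the posteriors. They then sum a posterior over the spheres of the database domain
to bound the expected Hamming distortion. Fernandes et al.~\cite{FMPD} study
metric privacy through the geometry of these posteriors. We claim no novelty for
these ideas, but we are not aware of an earlier proof of Theorem~\ref{thm:main}
along the lines given here.

\section{Conclusion and future work}

We have derived the tight min-entropy bound for differentially private channels
from the fact that a posterior sums to $1$. The channel is left as it is, the two
classes of graphs are handled together, and the bound holds for each observation.

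On a graph where $S(r)$ is not constant, Lemma~\ref{lem:column} still gives the
exact worst-case posterior, as well as the bound
$H_\infty(A|B)\ge\log_2\min_r S(r)$ for uniform $A$. We do not claim that this
last bound is attained. It would be interesting to know how far from optimal it
can be on the answer graphs of common queries.

\end{document}
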